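\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{Deficit functions and exactly Ricci-flat high dimensional limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perelman observed that a Ricci flow gives an almost Ricci-flat manifold of high dimension, on which solutions of the conjugate heat equation become almost harmonic. We make both observations exact. Every smooth Ricci flow on a closed manifold and a compact time interval is the high dimensional limit of Ricci-flat metrics, and every positive solution of the conjugate heat equation is the limit of harmonic functions for these metrics. The elliptic deficit function of Colding and Minicozzi then satisfies its equation with no error term, and it converges smoothly, together with its equation, to the parabolic deficit. The same holds locally for the heat equation on any Riemannian manifold. In particular, Perelman's entropy is a limit of elliptic quantities that are already monotone in finite dimensions.
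\end{abstract}

\maketitle

\section{Introduction}

Many parabolic monotonicity formulas can be viewed as elliptic formulas in infinitely many dimensions. For the Ricci flow, this idea is due to Perelman, \cite[\S 6]{P}. He added a sphere of dimension $N$ to space-time, found a metric whose Ricci curvature is of order $N^{-1}$, and used it to explain his reduced volume by Bishop--Gromov comparison. There are related results in \cite{CH,CT,D}. Bustamante and Reiris, \cite{BR}, obtained Perelman's entropy from Colding's monotonicity for harmonic functions, \cite{C}, on the same space. Colding and Minicozzi, \cite{CM}, proved a pointwise version for the heat equation, in terms of an elliptic and a parabolic deficit function.

In \cite{P,BR,CM} the elliptic objects are approximate. The metric is in general not Ricci-flat, the function is not harmonic, and the elliptic identities pick up errors of order $N^{-1}$ with no sign. We will show that these errors can be removed completely.

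\subsection{Ricci flow as a limit of Ricci-flat metrics}

Let $g(\tau)$, $\tau\in[0,T]$, be a smooth family of metrics on $M^n$. For $y\in\RR^N$, set
\[
m=n+N,\qquad r=|y|,\qquad \tau=\frac{r^2}{2N},\qquad X=M\times\{|y|^2<2NT\}.
\]
We call an object on $X$ \emph{invariant} if it is preserved by the orthogonal group of $\RR^N$. An object depending on $N$ is $O(N^{-1})$ if each of its $C^\ell$ norms is at most $C_\ell/N$ for large $N$. It is \emph{negligible} if, for every $\ell$ and $i$, its $C^\ell$ norm is at most $N^{-i}$ for large $N$. Norms are taken in the variables $(x,\tau)$ for invariant functions and for tensors on $M$, and in the variables $(x,y)$ for tensors on $X$.

When $\partial_\tau g=2\Ric$, Perelman's metric is $g(\tau)+R\,d\tau^2+|dy|^2$, where $R$ is the scalar curvature.

\begin{Thm}\label{t:flat}
Suppose that $M$ is closed and $\partial_\tau g=2\Ric$ on $[0,T]$. For every large $N$, there is a smooth invariant metric
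\[
\hat g=\gamma(\tau)+a\,d\tau^2+|dy|^2+h\qquad\text{on $X$ with}\qquad \Ric_{\hat g}\equiv0 .
\]
Here $\gamma-g$ and $a-R$ are $O(N^{-1})$ on $M\times[0,T]$, and $h$ is negligible on $X$.
\end{Thm}

There is no assumption on the sign or size of the curvature, on analyticity, or on the length of the time interval. One cannot ask for complete metrics in general: every closed $M$ carries a Ricci flow, while a complete Ricci-flat metric on $M\times\RR^N$ forces $\pi_1(M)$ to have polynomial growth, \cite{Mi}.

Emparan and Suzuki, \cite{ES}, derived the Ricci flow formally as the leading term of the Einstein equations in large dimension. When $g$ is a homothetic family of positive Einstein metrics, the Ricci-flat equation reduces to an ODE; cf.\ \cite{Bo}. To our knowledge, exact solutions were not previously known for a general flow. Theorem \ref{t:flat} is similar in spirit to Ilmanen's elliptic regularization of mean curvature flow, \cite{I}, though it starts from a given smooth flow.

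\subsection{Deficit functions}

We treat two cases together:
\begin{itemize}
\item[(RF)] $M$ is closed, $\partial_\tau g=2\Ric$, and $\hat g$ is given by Theorem \ref{t:flat}.
\item[(S)] $g$ is a static metric on an arbitrary manifold $M$, and $\hat g=g+|dy|^2$.
\end{itemize}
Set $S=\frac12\partial_\tau g$ and $\Box=\partial_\tau-\Delta+\tr S$. Thus $\Box$ is the conjugate heat operator in (RF) and the heat operator in (S). Given a positive solution $u=\tau^{-\frac n2}\e^{-f}$ of $\Box u=0$ on $M\times(0,T)$, the \emph{parabolic deficit} is
\begin{equation}\label{e:D0}
\begin{aligned}
D_0&=\tau\,(|\nabla f|^2+f_\tau-\tr S)+(\tau f)_\tau\\
&=\tau\,(2\Delta f-|\nabla f|^2+\tr S)+f-n .
\end{aligned}
\end{equation}
Given a positive function $v$ on part of $(X,\hat g)$, define $b$, the \emph{elliptic deficit} $d_0$, and the trace-free hessian $B$ by
\[
b=v^{\frac1{2-m}},\qquad d_0=2m\,(|\nabla b|^2-1),\qquad B=\Hess_{b^2}-\frac{\Delta b^2}{m}\,\hat g .
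\]
In case (S), these are the definitions of \cite{CM}. Derivatives of $v,b,d_0$ are taken with $\hat g$, and those of $u,f,D_0$ with $g(\tau)$.

\begin{Thm}\label{t:main}
Assume (RF) or (S), and let $Z\subset M\times(0,T)$ be compact. For every large $N$, there is a positive invariant $\hat g$-harmonic function
\[
v=r^{2-m}\,\e^{-f}\,\bigl(1+O(N^{-1})\bigr)
\]
on a neighborhood of $\{(x,y):(x,\tau)\in Z\}$. On this set,
\begin{align}
\frac{\Delta(d_0v)}{v}&=\frac m{b^2}\left(|B|^2+\Ric_{\hat g}(\nabla b^2,\nabla b^2)\right),\label{e:k1}\\
d_0-4D_0&=O(N^{-1}),\label{e:k2}\\
\frac{\Delta(d_0v)}{v}+4\,\frac{\Box(D_0u)}{u}&=O(N^{-1}),\label{e:k3}\\
\frac m{b^2}\,|B|^2-8\tau\left|S+\Hess_f-\frac{g}{2\tau}\right|^2&=O(N^{-1}).\label{e:k4}
\end{align}
In case (RF), the Ricci term in \eqref{e:k1} is identically zero.
\end{Thm}

The main theorem of \cite{CM} concerns the static case, written out for $M=\RR^n$, and the almost harmonic function $r^{2-m}\e^{-f}$. It gives \eqref{e:k2} and \eqref{e:k3} pointwise, and \eqref{e:k1} up to an error of order $N^{-1}$. Theorem \ref{t:main} removes this error, gives convergence of all derivatives, and extends the result to the Ricci flow without introducing a curvature error. The rate in \eqref{e:k2} and \eqref{e:k3} is the same as in \cite{CM}. For the approximate objects on Perelman's space, the expansion \eqref{e:k2} appears in \cite{BR}, and \eqref{e:k1} for harmonic functions is the Bochner identity behind \cite{C}. The new point is that there are exact objects for which all four statements hold at once.

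In case (RF), letting $N\to\infty$ in \eqref{e:k1}, \eqref{e:k3} and \eqref{e:k4} gives Perelman's identity, \cite[9.1]{P},
\[
\Box(D_0u)=-2\tau\left|\Ric+\Hess_f-\frac g{2\tau}\right|^2u .
\]
It is therefore a limit of the Bochner formula for harmonic functions on Ricci-flat manifolds.

\subsection{Entropy as a limit of monotone quantities}

Suppose that $M$ is closed and $\int u=1$. Up to an additive constant, the entropy of Perelman, \cite{P}, or of Ni, \cite{N}, in case (S), is
\[
\cW(\tau)=\int_M D_0\,u=\int_M\left(\tau(|\nabla f|^2+\tr S)+f-n\right)u .
\]
Let $\Sigma_\tau=\{|y|^2=2N\tau\}$, with outward unit normal $\nu$.

\begin{Cor}\label{c:mono}
Let $M$ be closed, $\int u=1$ and $Z=M\times[\tau_1,\tau_2]$. Assume (RF), or (S) with $\Ric\ge0$. For every large $N$, the function
\[
\cW_N(\tau)=\frac{\int_{\Sigma_\tau}\partial_\nu(d_0v)}{4\int_{\Sigma_\tau}\partial_\nu v}
\]
is nonincreasing on $[\tau_1,\tau_2]$, and $\cW_N=\cW+O(N^{-1})$.
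\end{Cor}

The main work is Theorem \ref{t:flat}. We first correct Perelman's metric to all orders in $N^{-1}$, and then invert the linearized equation with a loss that is only polynomial in $N$. This scheme is familiar from adiabatic limits; see, e.g., \cite{F}. Here the dimension itself goes to infinity, and the Dirichlet problem for the Einstein equations is not elliptic, \cite{A}. As in Anderson's work \cite{A}, we impose the Bianchi gauge on the boundary. We complete this to a triangular system of boundary conditions; hierarchies of this kind were used in the Lorentzian setting in \cite{KW}. The key estimate is that the resulting problem is coercive, with a constant of order $N$. This is a concentration of measure phenomenon: almost all of the volume of $X$ lies next to its boundary.

\section{Metrics that are Ricci-flat to all orders}

Set $\eps=1/N$. We consider metrics
\begin{equation}\label{e:G}
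G=\gamma+a\,d\tau^2+|dy|^2=\gamma+q\,dr^2+r^2g_{\Sp^{N-1}},\qquad q=1+2\eps\tau a .
\end{equation}
The metric $\gamma$ on $M$ and the function $a$ depend smoothly on $(x,\tau,\eps)\in M\times[0,T]\times[0,\eps_0]$. Since $\tau$ is a smooth function of $y$, the metric $G$ is smooth on $\bar X$.

\begin{Thm}\label{t:formal}
If $M$ is closed and $\partial_\tau g=2\Ric$, then there are $\gamma$ and $a$ as above, equal to $g$ and $R$ at $\eps=0$, so that $\Ric_G$ is negligible.
\end{Thm}

\subsection{The geometry of $G$}

Set $K=\frac12\partial_\tau\gamma$ and $\kappa=\tr_\gamma K$. We will often use that $\partial_r=\eps r\,\partial_\tau$ and $\eps r^2=2\tau$. The level sets of $r$ have unit normal $\nu=q^{-1/2}\partial_r$. Their second fundamental form $A=\nabla\nu$ and mean curvature $H$ are
\begin{equation}\label{e:A}
A=\frac{\eps r\,K+r\,g_{\Sp^{N-1}}}{\sqrt q},\qquad H=\frac1{\sqrt q}\left(\eps r\kappa+\frac{N-1}r\right).
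\end{equation}
Also $\nabla_\nu\nu=-\nabla_xq/(2q)$. Hence, for $\phi=\phi(x,\tau)$, the nonzero blocks of the hessian are
\begin{equation}\label{e:hess}
\begin{aligned}
\Hess_\phi|_{TM}&=\Hess^\gamma_\phi+\frac{2\eps\tau}q\,\phi_\tau K,\qquad
\Hess_\phi|_{T\Sp^{N-1}}=\frac{\eps\phi_\tau}q\,G,\\
\Hess_\phi(\nu,\cdot)|_{TM}&=\eps r\left[d_x\bigl(q^{-1/2}\phi_\tau\bigr)-q^{-1/2}K(\nabla_x\phi,\cdot)\right],\\
\Hess_\phi(\nu,\nu)&=\frac\eps q\left(\phi_\tau+2\tau\phi_{\tau\tau}-\frac{\tau q_\tau}q\,\phi_\tau\right)+\frac{\langle\nabla_xq,\nabla_x\phi\rangle}{2q}.
\end{aligned}
\end{equation}
Taking the trace gives
\begin{equation}\label{e:lap}
\Delta_G\phi=\Delta_\gamma\phi+\frac{\langle\nabla_xq,\nabla_x\phi\rangle}{2q}
+\frac1q\left[2\eps\tau\phi_{\tau\tau}+\left(1+2\eps\tau\kappa-\frac{\eps\tau q_\tau}q\right)\phi_\tau\right].
\end{equation}
In particular,
\begin{equation}\label{e:tau}
\Delta_G\tau=1+O(N^{-1}),\qquad|\nabla\tau|^2=\frac{2\eps\tau}q=O(N^{-1}).
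\end{equation}

\begin{Lem}\label{l:Rm}
The norm $|\Rm_G|$ is bounded independently of $N$.
\end{Lem}

\begin{proof}
The metric $G$ is a warped product over $\bar G=\gamma+q\,dr^2$, so
\[
|\Rm_G|^2=|\Rm_{\bar G}|^2+4(N-1)\frac{|\Hess^{\bar G}_r|^2}{r^2}+2(N-1)(N-2)\frac{(1-q^{-1})^2}{r^4}.
\]
The coefficients of $\bar G$ have bounded derivatives in $(x,r)$, which bounds the first term. Up to sign, the components of $\Hess^{\bar G}_r$ are $\eps rK/q$, $d_xq/(2q)$ and $q_r/(2q)$. Since $q=1+\eps^2r^2a$, each is at most $C\eps r$, and $|1-q^{-1}|\le C\eps^2r^2$. This bounds the other two terms.
\end{proof}

\begin{Lem}\label{l:ric}
We have
\begin{equation}\label{e:ric}
\Ric_G=E+\eps\sigma\,(G-\gamma)+\zeta\otimes d\tau+d\tau\otimes\zeta+\eta\,d\tau^2 ,
\end{equation}
where the tensor $E$ and the one-form $\zeta$ on $M$, and the functions $\sigma$ and $\eta$, are smooth in $(x,\tau,\eps)$, including at $\tau=0$ and at $\eps=0$. Moreover,
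\begin{align}
E&=\Ric_\gamma-\frac{K+2\eps\tau(K_\tau+\kappa K-2K^2)}q+\frac{\eps\tau q_\tau}{q^2}K-\frac{\Hess^\gamma_{\sqrt q}}{\sqrt q},\label{e:E}\\
\sigma&=\frac{(1-2\eps)a-\kappa}q+\frac{\eps(\tau a)_\tau}{q^2}.\label{e:sigma}
\end{align}
\end{Lem}

\begin{proof}
Let $\Sigma$ be a level set of $r$. The Gauss, Codazzi and Riccati equations give
\begin{align*}
\Ric_G|_{T\Sigma}&=\Ric_\Sigma-q^{-1/2}\partial_rA+2A^2-HA-q^{-1/2}\Hess^\Sigma_{\sqrt q},\\
\Ric_G(\nu,\cdot)|_{T\Sigma}&=\dv_\Sigma A-d_\Sigma H,\\
\Ric_G(\nu,\nu)&=-\nu(H)-|A|^2-q^{-1/2}\Delta_\Sigma\sqrt q .
\end{align*}
Insert \eqref{e:A}. The first line gives \eqref{e:E} on $TM$. On the sphere, it gives the eigenvalue
\[
\frac{N-2}{r^2}\left(1-\frac1q\right)+\frac{q_r}{2q^2r}-\frac{\eps\kappa}q=\eps\sigma .
\]
The second and third lines give
\begin{align*}
\zeta&=\sqrt q\,\dv_\gamma\left(\frac{K-\kappa\gamma}{\sqrt q}\right)+\frac{1-\eps}{2q}\,d_xa,\\
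\Ric_G(\nu,\nu)&=\eps\left[\frac{(1-\eps+2\eps\tau\kappa)(\tau a)_\tau}{q^2}-\frac{\kappa+2\tau\kappa_\tau+2\tau|K|^2}q\right]-\frac{\Delta_\gamma\sqrt q}{\sqrt q}.
\end{align*}
Finally, $\eta$ is determined by $2\eps\tau\eta/q=\Ric_G(\nu,\nu)-\eps\sigma$. The right side is smooth and vanishes at $\eps=0$. It also vanishes at $\tau=0$, where both terms equal $\eps[(1-\eps)a-\kappa]$. It is therefore smoothly divisible by $\eps\tau$.
\end{proof}

\subsection{Solving order by order}

For any metric $g$, let $\beta=\dv-\frac12d\tr$ be the Bianchi operator and $\Delta_L=\Delta+\dots$ the Lichnerowicz Laplacian. For a one-form $\xi$, write $\Lie_\xi g=\nabla_i\xi_j+\nabla_j\xi_i$. The linearization of the Ricci tensor is (see \cite[1.174]{Be})
\begin{equation}\label{e:linric}
2\Ric'(h)=-\Delta_Lh+\Lie_{\beta h}g .
\end{equation}
The next lemma is the linear version of DeTurck's trick, \cite{DT}.

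\begin{Lem}\label{l:linRF}
Let $g$ be as in Theorem \ref{t:formal}. For each smooth symmetric tensor $F$ on $M\times[0,T]$, there is a smooth solution of $\partial_\tau h-2\Ric_g'(h)=F$.
\end{Lem}

\begin{proof}
Solve $\partial_\tau h_0+\Delta_Lh_0=F$ with $h_0(T)=0$; this is parabolic for decreasing $\tau$. Choose a vector field $Y$ with $\partial_\tau Y$ dual to $\beta h_0$. Since $\Ric'(\Lie_Yg)=\Lie_Y\Ric$ and $\partial_\tau g=2\Ric$, we have $(\partial_\tau-2\Ric')\Lie_Yg=\Lie_{\beta h_0}g$. By \eqref{e:linric}, $h=h_0+\Lie_Yg$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formal}]
We look for Taylor series $\gamma\sim\sum\eps^i\gamma_i$ and $a\sim\sum\eps^ia_i$ with $\gamma_0=g$ and $a_0=R$. At $\eps=0$, we have $E=\Ric-K=0$ and $\sigma=R-\kappa=0$.

Let $i\ge1$. The function $a$ enters \eqref{e:E} only through $q$. Hence the coefficient of $\eps^i$ in $E$ is $\Ric_g'(\gamma_i)-\frac12\partial_\tau\gamma_i$, plus terms determined by the $\gamma_l$ and $a_l$ with $l<i$. Lemma \ref{l:linRF} gives a $\gamma_i$ that makes it vanish. By \eqref{e:sigma}, the coefficient of $\eps^i$ in $\sigma$ is $a_i$ plus terms that are now known, and we choose $a_i$ to make it vanish. Borel's lemma gives smooth $\gamma$ and $a$ with these Taylor series. Thus $E$ and $\sigma$ vanish to infinite order at $\eps=0$.

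It remains to show the same for $\zeta$ and $\eta$. Set $\mathcal E=\zeta\otimes d\tau+d\tau\otimes\zeta+\eta\,d\tau^2$. Since $\beta\Ric_G=0$, the one-form $\beta\mathcal E$ is negligible. We have $\tr\mathcal E=\eta|\nabla\tau|^2$ and
\[
\dv\mathcal E=(\Delta\tau)\,\zeta+\bigl(\dv\zeta+\eta\Delta\tau+\langle\nabla\eta,\nabla\tau\rangle\bigr)d\tau
+\nabla_\zeta d\tau+\nabla_{\nabla\tau}\zeta+\tfrac12\eta\,d|\nabla\tau|^2 .
\]
Here $\nabla\tau=(2\eps\tau/q)\,\partial_\tau$. Using \eqref{e:hess} and \eqref{e:tau}, we get for $\tau>0$ that
\[
\beta\mathcal E=\zeta+(\dv_g\zeta+\eta)\,d\tau+\eps\,\mathcal D(\zeta,\eta),
\]
where $\mathcal D$ is a linear first order operator in $(x,\tau)$ whose coefficients are smooth in $(x,\tau,\eps)$. Suppose that the Taylor coefficients of $\zeta$ and $\eta$ of order less than $i$ vanish, where $i\geq0$. Then those of order $i$ satisfy $\zeta_i=0$ and $\dv_g\zeta_i+\eta_i=0$. By induction, they all vanish for $\tau>0$, and by continuity also at $\tau=0$. The theorem follows from \eqref{e:ric}.
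\end{proof}

\section{Exactly Ricci-flat metrics}

In this section, $G$ is the metric from Theorem \ref{t:formal} and $N$ is large. Fix a finite atlas of $M$ and use Cartesian coordinates on $\RR^N$. We write $\|k\|_\ell$ for the maximum of the $C^\ell(\bar X)$ norms of the components of $k$, and $\|k\|_{\ell+1/2}$ for the corresponding $C^{\ell,1/2}$ norm. The letter $C$ denotes constants that do not depend on $N$, and $P$ denotes quantities of the form $CN^C$. Both may depend on the flow and on $\ell$, and may change from line to line. A sum over a bounded number of indices costs a factor $P$.

Let $k^T$ be the restriction of a symmetric two-tensor $k$ to $T\partial X$. The next proposition is the key to Theorem \ref{t:flat}.

\begin{Pro}\label{p:linear}
For each invariant $F\in C^{\ell,1/2}(\bar X)$, there is a unique invariant $k\in C^{\ell+2,1/2}(\bar X)$ with
\begin{equation}\label{e:bvp}
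\Delta_Lk=F\ \text{ on }X,\qquad k^T=0\ \text{ and }\ \dv k=0\ \text{ on }\partial X .
\end{equation}
It satisfies $\|k\|_{\ell+5/2}\le P\,\|F\|_{\ell+1/2}$.
\end{Pro}

Note that $\dv k$ is the full divergence, not only its tangential part. If $k^T=0$, then along $\partial X$
\[
k=p\,\nu\otimes\nu+\nu\otimes\omega+\omega\otimes\nu ,
\]
with $\omega$ tangent to $\partial X$. Differentiating this along $\partial X$ shows that $\dv k=\cN_1k$, where
\begin{equation}\label{e:Ns}
\cN_sk=(\nabla_\nu k)(\nu,\cdot)+s\,\bigl[(Hp+\dv_{\partial X}\omega)\,\nu+H\omega+A\omega\bigr].
\end{equation}
Thus, to top order, $k^T$ satisfies a Dirichlet condition, $\omega$ satisfies a Neumann condition, and $p$ satisfies a Neumann condition whose data come from $\omega$. By \eqref{e:A}, on $\partial X$ we have
\begin{equation}\label{e:H}
H\ge C^{-1}\sqrt N,\qquad|A(\omega,\omega)|\le CN^{-1/2}|\omega|^2\le H|\omega|^2 .
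\end{equation}
Lemma \ref{l:Rm}, the bound $|\Ric_G|\le1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:zero}
|\Delta_Lk-\Delta k|\le C|k| .
\end{equation}

\subsection{Concentration}

The next lemma uses the concentration of volume near $\partial X$ to absorb the curvature term \eqref{e:zero}, whatever its sign.

\begin{Lem}\label{l:energy}
If $k\in C^2(\bar X)$ solves \eqref{e:bvp}, then
\[
\int_{\partial X}|k|^2\le C\operatorname{Vol}(\partial X)\,\sup|F|^2 .
\]
\end{Lem}

\begin{proof}
Set $\mathcal Q=\int_X|\nabla k|^2+\int_{\partial X}H|k|^2$. Since $\dv k=0$ on $\partial X$, equation \eqref{e:Ns} gives
\begin{equation}\label{e:normal}
(\nabla_\nu k)(\nu,\cdot)=-(Hp+\dv_{\partial X}\omega)\,\nu-H\omega-A\omega .
\end{equation}
Therefore
\begin{equation}\label{e:b1}
\langle\nabla_\nu k,k\rangle=-Hp^2-p\dv_{\partial X}\omega-2H|\omega|^2-2A(\omega,\omega).
\end{equation}
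To remove the term $p\dv_{\partial X}\omega$, define a vector field in an orthonormal frame by
\[
Y_i=k_{jl}\nabla_jk_{il}-k_{il}(\dv k)_l .
\]
Commuting derivatives and using Lemma \ref{l:Rm},
\begin{equation}\label{e:divY}
\dv Y=\nabla_ik_{jl}\nabla_jk_{il}-|\dv k|^2+k_{jl}[\nabla_i,\nabla_j]k_{il}\le|\nabla k|^2+C|k|^2 .
\end{equation}
On $\partial X$, we have
\[
\langle Y,\nu\rangle=(\nabla_\nu k)(\nu,p\nu+\omega)+(\nabla_\omega k)(\nu,\nu),\qquad
(\nabla_\omega k)(\nu,\nu)=\omega(p)-2A(\omega,\omega).
\]
Using \eqref{e:normal} and integrating $\omega(p)$ by parts gives
\begin{equation}\label{e:b2}
\int_{\partial X}\langle Y,\nu\rangle=-\int_{\partial X}\bigl(Hp^2+2p\dv_{\partial X}\omega+H|\omega|^2+3A(\omega,\omega)\bigr).
\end{equation}
The mixed terms in \eqref{e:b1} and \eqref{e:b2} cancel in the flux of $\nabla|k|^2-Y$. Since $|k|^2=p^2+2|\omega|^2$, the bound \eqref{e:H} gives
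\[
\int_{\partial X}\langle\nabla|k|^2-Y,\nu\rangle=-\int_{\partial X}\bigl(Hp^2+3H|\omega|^2+A(\omega,\omega)\bigr)\le-\int_{\partial X}H|k|^2 .
\]
On the other hand, \eqref{e:zero} and \eqref{e:divY} give $\dv(\nabla|k|^2-Y)\ge|\nabla k|^2-|F|^2-C|k|^2$. By the divergence theorem,
\begin{equation}\label{e:Q}
\mathcal Q\le\int_X|F|^2+C\int_X|k|^2 .
\end{equation}

Next, apply the divergence theorem to $|k|^2\nabla\tau$. By \eqref{e:tau},
\[
\frac12\int_X|k|^2\le\frac C{\sqrt N}\int_{\partial X}|k|^2+\frac C{\sqrt N}\int_X|k|\,|\nabla k| .
\]
Together with \eqref{e:H}, this gives
\[
\int_X|k|^2\le\frac CN\,\mathcal Q .
\]
So, for large $N$, the last term in \eqref{e:Q} can be absorbed and $\mathcal Q\le2\int_X|F|^2$. The divergence theorem applied to $\nabla\tau$ gives $\operatorname{Vol}(X)\le C\operatorname{Vol}(\partial X)$. Since $H\ge1$, the lemma follows.
\end{proof}

Because of this same concentration, integral estimates say very little about the interior of $X$. There we use the maximum principle.

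\begin{Lem}\label{l:max}
Let $\Delta$ be the Laplacian of $G$ or of a negligible perturbation of $G$. Suppose that $0\le w\in C^2(X)\cap C^0(\bar X)$ satisfies $\Delta w\ge-C_1w-c$, where $c\ge0$ is constant and $C_1\geq 0$ does not depend on $N$. Then $\sup_Xw\le C\,(c+\sup_{\partial X}w)$.
\end{Lem}

\begin{proof}
Set $\phi=\e^{-2(C_1+1)\tau}$. By \eqref{e:tau}, $\Delta\phi\le-(C_1+1)\phi$ for large $N$. Suppose that $w/\phi$ attains its maximum $\mu$ at an interior point. At this point, $0\ge\Delta w-\mu\Delta\phi\ge w-c$. Thus $\mu\le(c+\sup_{\partial X}w)/\min\phi$ in all cases.
\end{proof}

\subsection{The linear problem}

We will use the following Schauder estimate, which is proven in the appendix.

\begin{Lem}\label{l:schauder}
If $k\in C^{\ell+2,1/2}(\bar X)$ is invariant, $k^T=0$ and $s\in[0,1]$, then
\[
\|k\|_{\ell+5/2}\le P\,\bigl(\|\Delta k\|_{\ell+1/2}+\|\cN_sk\|_{\ell+3/2}+\|k\|_0\bigr).
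\]
The same holds with $\Delta_L$ in place of $\Delta$.
\end{Lem}

\begin{proof}[Proof of Proposition \ref{p:linear}]
We first prove the estimate. Suppose that $k$ solves \eqref{e:bvp}. By \eqref{e:zero}, $\Delta|k|^2\ge-C|k|^2-\sup|F|^2$. Lemma \ref{l:max} then gives
\[
\sup_X|k|\le C\,\bigl(\sup|F|+\sup_{\partial X}|k|\bigr).
\]
The boundary is a Riemannian product $M\times\Sp^{N-1}$ and $k$ is invariant. So the restriction of $|k|$ to $\partial X$ is a function on $M$, and Lemma \ref{l:energy} bounds its $L^2(M)$ norm by $C\sup|F|$. Averaging over a ball of radius $\delta\le1$ in the fixed manifold $M$ gives
\[
\sup_{\partial X}|k|\le P\,\delta\,\|k\|_1+C\delta^{-n/2}\sup|F| .
\]
Combining these bounds with Lemma \ref{l:schauder},
\[
\|k\|_{\ell+5/2}\le P\,\delta^{-n/2}\|F\|_{\ell+1/2}+P\,\delta\,\|k\|_1 .
\]
Taking $\delta=1/(2P)$ proves the estimate, and hence uniqueness.

For existence, fix $N$. Consider the operators $(\Delta-1,\cN_s)$ from invariant $C^{\ell+2,1/2}$ tensors with $k^T=0$ to invariant pairs in $C^{\ell,1/2}(\bar X)\times C^{\ell+1,1/2}(\partial X)$. By Lemma \ref{l:schauder}, they have closed range and finite dimensional kernel. Their index is therefore independent of $s$.

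For $s=0$, we have the mixed Dirichlet--Neumann problem associated to the energy $\int(|\nabla k|^2+|k|^2)$ on $\{k^T=0\}$. It is uniquely solvable by the Lax--Milgram theorem and elliptic regularity, and uniqueness makes the solution invariant. So the index is zero. The operator $(\Delta_L,\cN_1)$ is a compact perturbation of $(\Delta-1,\cN_1)$ and is injective, so it is onto.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Given a small invariant tensor $k$, set
\[
h=k-\frac{\tr_Gk}{m-2}\,G,\qquad\hat g=G+h,\qquad\xi=\dv_Gk .
\]
Then $k=h-\frac12(\tr_Gh)\,G$, so $\xi=\beta_Gh$. Define
\[
\Psi(k)=\Lie_\xi\hat g-2\Ric_{\hat g},\qquad\Phi(k)=\Psi(k)-\tfrac12\bigl(\tr_G\Psi(k)\bigr)\,G ,
\]
where $\Lie_\xi\hat g$ uses the connection of $\hat g$. Since $m>2$, the equations $\Phi=0$ and $\Psi=0$ are equivalent. The operator $\Delta_L$ commutes with taking traces and with multiplying functions by $G$. So \eqref{e:linric} gives
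\[
\Phi(k)=\Phi(0)+\Delta_Lk+Q(k),
\]
where $Q$ vanishes to second order at $k=0$. By Theorem \ref{t:formal}, $\Phi(0)$ is negligible.

In coordinates, $\Phi$ is built by a bounded number of products and contractions from $G^{-1}$, $\hat g^{-1}$ and at most two derivatives of $G$ and $k$. The components of $G$ and $G^{-1}$ have all derivatives bounded by $P$. Hence, on a ball of radius $1/P$ in $C^{\ell+2,1/2}$,
\[
\|Q(k)-Q(k')\|_{\ell+1/2}\le P\,\bigl(\|k\|_{\ell+5/2}+\|k'\|_{\ell+5/2}\bigr)\,\|k-k'\|_{\ell+5/2}.
\]
Let $\mathcal G$ be the solution operator of Proposition \ref{p:linear}. For each $\ell$, each sufficiently large $i$, and all $N\ge N(\ell,i)$, the map
\[
k\mapsto-\mathcal G\bigl(\Phi(0)+Q(k)\bigr)
\]
is a contraction of $\{\|k\|_{\ell+5/2}\le N^{-i}\}$ into itself. Let $k$ be the fixed point for $\ell=0$ and one admissible $i$. By uniqueness, it agrees with the fixed points for larger $\ell$ and $i$, so $k$ and $h$ are negligible. The system $\Phi(k)=0$ is elliptic at $k$, because its symbol is a negligible perturbation of that of $\Delta$. Thus $k$ is smooth in $X$ by interior regularity for elliptic systems, \cite[Chapter 6]{Mo}.

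We now have $2\Ric_{\hat g}=\Lie_\xi\hat g$ on $X$ and, by \eqref{e:bvp}, $\xi=0$ on $\partial X$. Applying the Bianchi operator of $\hat g$ gives
\[
\Delta_{\hat g}\,\xi+\Ric_{\hat g}(\xi)=0 .
\]
Since $\Ric_G$ and $h$ are negligible, $|\Ric_{\hat g}|\le1$, and so $\Delta_{\hat g}|\xi|^2\ge-2|\xi|^2$. Lemma \ref{l:max} with $c=0$ gives $\xi\equiv0$. Therefore $\Ric_{\hat g}\equiv0$.
\end{proof}

\section{The exact equation for the deficit and its limit}

In both cases (RF) and (S), the metric $\hat g$ is a negligible invariant perturbation of a metric $G$ of the form \eqref{e:G}. At $\eps=0$, we have $\gamma=g$, $K=S$ and $a=\kappa=\tr S$. In case (S), we simply take $\gamma=g$, $a=0$ and $\hat g=G$. From now on we work over compact subsets of $M\times(0,T)$. There, derivatives in $(x,y)$ and in $(x,\tau)$ are comparable up to powers of $N$.

\subsection{Harmonic functions}

For $w=w(x,\tau)$, define
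\[
\hat\cL w=r^{N-2}\,\Delta_{\hat g}(r^{2-N}w).
\]
By invariance, this is again a function of $(x,\tau)$.

\begin{Pro}\label{p:harm}
The coefficients of $\hat\cL+\Box$ are $O(N^{-1})$. For large $N$, there is a smooth $U=u+O(N^{-1})$ with $\hat\cL U=0$ on a fixed neighborhood of $Z$.
\end{Pro}

\begin{proof}
Let $\cL_\eps$ be the same operator for $G$. Since $r^{2-N}$ is a multiple of $\tau^{1-N/2}$, equation \eqref{e:lap} gives
\begin{align*}
\cL_\eps w=\Delta_\gamma w+\frac{\langle\nabla_xq,\nabla_xw\rangle}{2q}
&+\frac{2\eps\tau w_{\tau\tau}-(1-4\eps)w_\tau}q\\
&+\frac1q\left(\kappa-\frac{q_\tau}{2q}\right)\bigl(2\eps\tau w_\tau-(1-2\eps)w\bigr).
\end{align*}
This is smooth in $\eps$, with Taylor series $-\Box+\sum_{l\ge1}\eps^l\cL^{(l)}$. The derivatives of $\log r^{2-N}$ are bounded by powers of $N$, so the coefficients of $\hat\cL-\cL_\eps$ are negligible. This proves the first claim.

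Choose a smooth compact domain $\Omega\subset M\times(0,T)$ with $Z$ in its interior. Choose a smooth compact domain $M'\subset M$ (with $M'=M$ if $M$ is closed) and a cutoff function $\chi$ that is one near $\Omega$ and has compact support in the interior of $M'\times(0,T)$. Set $U_0=u$. For $i\geq1$, solve
\[
\Box U_i=\chi\sum_{l=1}^i\cL^{(l)}U_{i-l}
\]
on $M'\times(0,T)$ with zero initial and lateral data. Borel's lemma gives a function $\tilde U$, smooth in $(x,\tau,\eps)$, with Taylor series $\sum\eps^iU_i$ on $\Omega$. Then $\hat\cL\tilde U$ is negligible on $\Omega$.

The operator $\hat\cL$ is elliptic on $\Omega$. If $\Lambda=2+\sup_\Omega|\tr S|$, then the first claim gives $\hat\cL\e^{\Lambda\tau}\le-1$ for large $N$. Since there is a positive strict supersolution, the maximum principle holds and the Dirichlet problem
\[
\hat\cL V=-\hat\cL\tilde U\ \text{ on }\Omega,\qquad V=0\ \text{ on }\partial\Omega
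\]
has a smooth solution with $|V|\le\e^{\Lambda\tau}\sup_\Omega|\hat\cL\tilde U|$. In the variables $(x,\tau/\sqrt\eps)$, the operator $\hat\cL$ is uniformly elliptic, and its lower order coefficients are bounded by powers of $N$. Interior Schauder estimates in dimension $n+1$, on balls whose radius is a negative power of $N$, show that $V$ is negligible on compact subsets of the interior of $\Omega$. Take $U=\tilde U+V$.
\end{proof}

\subsection{The deficit functions}

\begin{proof}[Proof of Theorem \ref{t:main}]
With $U$ from Proposition \ref{p:harm}, set
\[
v=(2N)^{-\frac n2}\,r^{2-N}\,U=r^{2-m}\,\tau^{\frac n2}\,U .
\]
This is harmonic. It is positive for large $N$ and equals $r^{2-m}\e^{-f}(1+O(N^{-1}))$.

We first verify \eqref{e:k1}, following \cite{C,CM}. Set $d=2m|\nabla b|^2=d_0+2m$. Since $b^{2-m}$ is harmonic, $\Delta b^2=d$. Also $|\nabla b^2|^2=\frac2mb^2d$. The Bochner formula for $b^2$ becomes
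\[
\frac1m\left(b^2\Delta d+2\langle\nabla b^2,\nabla d\rangle+d^2\right)
=|B|^2+\frac{d^2}m+\langle\nabla d,\nabla b^2\rangle+\Ric_{\hat g}(\nabla b^2,\nabla b^2).
\]
Using again that $v$ is harmonic,
\[
\frac{\Delta(d_0v)}v=\Delta d+\frac{2-m}{b^2}\,\langle\nabla b^2,\nabla d\rangle .
\]
These two equations give \eqref{e:k1}.

For the remaining claims, we may compute with $G$ instead of $\hat g$, since this changes each quantity by a negligible amount. We have
\begin{equation}\label{e:b}
b^2=2N\tau\,(\tau^{\frac n2}U)^{-\frac2{m-2}}=2N\tau+4\tau f+O(N^{-1}).
\end{equation}
Since $q=1+2\eps\tau\tr S+O(N^{-2})$,
\begin{align*}
|\nabla b^2|^2&=\frac{2\eps\tau}q\,(\partial_\tau b^2)^2+|\nabla_xb^2|^2\\
&=8N\tau\left[1+2\eps\bigl(2(\tau f)_\tau-\tau\tr S+\tau|\nabla f|^2\bigr)+O(N^{-2})\right].
\end{align*}
Dividing by $4b^2=8N\tau\,[1+2\eps f+O(N^{-2})]$ and using \eqref{e:D0} gives
\[
|\nabla b|^2=1+2\eps D_0+O(N^{-2}).
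\]
This is \eqref{e:k2}. Because it holds with derivatives, Proposition \ref{p:harm} gives
\[
\frac{\Delta(d_0v)}v=\frac{\hat\cL(d_0U)}U=-4\,\frac{\Box(D_0u)}u+O(N^{-1}),
\]
which is \eqref{e:k3}.

Finally, insert \eqref{e:b} in \eqref{e:hess} and use that $\Delta b^2/m=2|\nabla b|^2=2+O(N^{-1})$. We get
\[
B|_{TM}=4\tau\left(S+\Hess_f-\frac g{2\tau}\right)+O(N^{-1}),\qquad B(\nu,\cdot)|_{TM}=O(N^{-1/2}).
\]
The entry $B(\nu,\nu)$ and the $N-1$ eigenvalues along the sphere are each $O(N^{-1})$. So all entries outside the $TM$ block contribute $O(N^{-1})$ to $|B|^2$. Since $m/b^2=1/(2\tau)+O(N^{-1})$, this proves \eqref{e:k4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mono}]
For $w=w(x,\tau)$, the flux of $r^{2-N}w$ through $\Sigma_\tau$ with respect to $G$ is
\[
\operatorname{Vol}(\Sp^{N-1})\int_Mq^{-1/2}\bigl((2-N)w+2\tau w_\tau\bigr)\,d\mathrm{vol}_\gamma .
\]
Passing to $\hat g$ changes the integrand by a negligible amount. Taking $w=U$ and $w=d_0U$, and using \eqref{e:k2}, gives $\cW_N=\int D_0u+O(N^{-1})$. It also shows that the denominator of $\cW_N$ is negative. The denominator is independent of $\tau$ because $v$ is harmonic. The numerator is nondecreasing by the divergence theorem, because $\Delta(d_0v)\ge0$ by \eqref{e:k1}.
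\end{proof}

\appendix
\section{Schauder estimates in high dimensions}

\begin{proof}[Proof of Lemma \ref{l:schauder}]
The only issue is the dependence on $N$. We begin with the interpolation inequality
\begin{equation}\label{e:interp}
\|k\|_{\ell+2}\le\delta\,\|k\|_{\ell+5/2}+P\,\delta^{-C}\|k\|_0\qquad\text{for }0<\delta<1 .
\end{equation}
For small $\rho$, each $z\in\bar X$ lies within $\rho$ of a coordinate ball of radius $\rho/2$ in $X$. On this ball, the Taylor polynomial of degree $\ell+2$ at $z$ of a component of $k$ is bounded by $\|k\|_0+P\rho^{\ell+5/2}\|k\|_{\ell+5/2}$. Each of its derivatives at $z$ can be estimated by restricting to an affine subspace of dimension at most $\ell+3$ through $z$ and the center of the ball. This gives $\|k\|_{\ell+2}\le C\rho^{-\ell-2}\|k\|_0+P\rho^{1/2}\|k\|_{\ell+5/2}$, and \eqref{e:interp} follows.

It therefore suffices to prove the lemma with $\|k\|_{\ell+2}$ in place of $\|k\|_0$. This also lets us discard lower order terms with coefficients bounded by $P$, such as $\Delta_L-\Delta$. Set $r_N=\sqrt{2NT}$.

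\smallskip
\noindent\emph{The region $r\le r_N-1$.}
We use the standard heat semigroup argument and track the dimension. Let $p_t$ be the heat kernel of $\RR^m$, and let $\partial^i$ denote $i\in\{2,3\}$ derivatives in unit directions. Then $\int\partial^ip_t=0$. The function $\partial^ip_t/p_t$ depends on at most three variables and has $L^2(p_t)$ norm at most $Ct^{-i/2}$. Since $\int|z|\,p_t\le\sqrt{2mt}$, the Cauchy--Schwarz inequality gives
\[
|\partial^i\e^{t\Delta}\psi|\le C\,(mt)^{1/4}\,t^{-i/2}\,[\psi]_{1/2},
\]
where $[\,\cdot\,]_{1/2}$ is the H\"older seminorm. If $\phi\in C^{2,1/2}_c(\RR^m)$, then $\partial^2\phi=-\int_0^\infty\partial^2\e^{t\Delta}\Delta\phi\,dt$. To compare the values at $z$ and $z'$, use the case $i=2$ for $t\le|z-z'|^2$ and the case $i=3$ for larger $t$. This gives
\begin{equation}\label{e:flat}
[\partial^2\phi]_{1/2}\le Cm^{1/4}\,[\Delta\phi]_{1/2}.
\end{equation}

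The matrix $G^{IJ}$ is uniformly positive definite and has derivatives bounded by $P$. Suppose that $\phi$ is supported in a coordinate ball of radius $\rho$, and let $[D^2\phi]_{1/2}$ be the maximum over its second derivatives. Freezing the coefficients at the center and using \eqref{e:flat},
\[
[D^2\phi]_{1/2}\le P\,[G^{IJ}\partial_I\partial_J\phi]_{1/2}+P\rho\,[D^2\phi]_{1/2}+P\,\|\phi\|_2 .
\]
For $\rho=1/(2P)$, the middle term is absorbed. Apply this to a cutoff function at scale $\rho$ times a derivative of order at most $\ell$ of a component of $k$, and take the supremum over all centers. No sum over a covering is needed. H\"older quotients for points at distance at least $\rho/2$ are bounded by $P\|k\|_{\ell+2}$. We conclude that the $C^{\ell+2,1/2}$ norm of $k$ on this region is at most $P(\|\Delta k\|_{\ell+1/2}+\|k\|_{\ell+2})$.

\smallskip
\noindent\emph{The collar $r\ge r_N-2$.}
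By invariance,
\[
k=k_{ij}\,dx^idx^j+2k_{ir}\,dx^idr+k_{rr}\,dr^2+k_S\,r^2g_{\Sp^{N-1}},
\]
with coefficients that depend only on $(x,r)$. On the collar, their H\"older norms are equivalent to those of the Cartesian components up to a factor $P$. Modulo lower order terms with coefficients bounded by $P$, the Laplacian acts on each coefficient by
\[
\gamma^{ij}\partial_i\partial_j+q^{-1}\partial_r^2 .
\]
This is an operator in $n+1$ variables whose ellipticity and coefficients are controlled independently of $N$. On the boundary, $k_{ij}=0$ and $k_S=0$. By \eqref{e:Ns}, modulo terms of order zero with coefficients bounded by $P$,
\[
(\cN_sk)(\partial_i)=q^{-1}\partial_rk_{ir},\qquad
(\cN_sk)(\nu)=q^{-3/2}\partial_rk_{rr}+s\,q^{-1/2}\gamma^{ij}\partial_ik_{jr}.
\]
We now apply the scalar boundary Schauder estimates in dimension $n+1$, \cite[Chapter 6]{GT}, in order. The Dirichlet estimate controls $k_{ij}$ and $k_S$. The Neumann estimate controls $k_{ir}$. This bounds the $C^{\ell+1,1/2}$ norm of the boundary data for $k_{rr}$, so the Neumann estimate then controls $k_{rr}$. Hence the $C^{\ell+2,1/2}$ norm of $k$ on $\{r\ge r_N-\frac32\}$ is at most
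\[
P\,\bigl(\|\Delta k\|_{\ell+1/2}+\|\cN_sk\|_{\ell+3/2}+\|k\|_{\ell+2}\bigr).
\]
The two regions overlap, and \eqref{e:interp} completes the proof.
\end{proof}

\end{document}
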